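\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\avg}[1]{\mathopen{|\!|\!|}#1\mathclose{|\!|\!|}}

\begin{document}

\title[H\"older and Gaussian estimates]{A short proof of H\"older and Gaussian
estimates for parabolic systems with time-independent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Kim showed that scale invariant H\"older estimates for a divergence form
elliptic system pass to the associated parabolic system, and he deduced a
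Gaussian upper bound for the fundamental solution. His proof is a bootstrap in
Morrey spaces whose length grows with the dimension. We replace the bootstrap
by one discrete Gronwall inequality for the best constants in a local $L^2$
estimate. The resulting proof is the same in every dimension, applies directly
to measurable coefficients, and preserves the H\"older exponent.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Gaussian bounds for divergence form parabolic equations with real measurable
coefficients go back to Aronson's 1967 paper \cite{Aronson}. For systems they
fail in general, since even stationary solutions may be unbounded \cite{DG68}.
In 1996, Auscher \cite{Auscher} showed that, for equations with complex
time-independent coefficients, the upper bound follows from regularity
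estimates for the elliptic equation; see also \cite{AT}. Auscher, McIntosh and
Tchamitchian \cite{AMT} proved that in the plane it always holds.

For systems, Hofmann and Kim \cite{HK} related the Gaussian upper bound to the
local boundedness of weak solutions. Kim \cite{Kim} then proved that if an
elliptic system $Lu=0$ has H\"older estimates at every scale, so does the
parabolic system $u_t=Lu$, and he obtained the Gaussian bound from \cite{HK}.
He reads $Lu=u_t$ as an elliptic system on each time slice. At first the right
hand side is only known to be in $L^2$, and the elliptic theory is applied
$[n/4]+1$ times, each time with a better Morrey exponent. A parabolic
Poincar\'e inequality and Campanato's criterion complete the argument.

More recently, B\"ohnlein, Ciani and Egert \cite{BCE} extended the theorem of
\cite{Auscher,AT} to rough domains and shortened the passage to Gaussian decay,
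while keeping a bootstrap in Morrey and Campanato spaces. For Dirichlet forms,
Bernicot, Coulhon and Frey \cite{BCF} pass from elliptic to parabolic
regularity without such an iteration. However, they first obtain the Gaussian
upper bound by using the sub-Markov property, which systems lack.

The purpose of this article is to prove Kim's two theorems with no bootstrap.
Rather than improve the regularity of one solution step by step, we estimate
all solutions at once. Let $K_k$ be the best constant with which the $L^2$
average of a solution over a cylinder controls its $L^2$ average over a ball
$2^k$ times smaller, centered at the top of the cylinder. Since $u_t$ is again
a solution, the same constants apply to $u_t$. Since $u_t$ is the right hand
side of a second order system, it enters at scale $2^{-j}$ with the factor
$4^{-j}$. This leads to
\begin{equation}
\label{eq:idea}
K_k\le C\Big(1+\sum_{j=1}^{k-1}4^{-j}K_j\Big),
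\end{equation}
so the sequence $K_k$ is bounded. Hence all solutions are locally bounded,
$u_t$ among them, and H\"older continuity follows from an elliptic estimate
with a bounded right hand side.

Apart from basic real analysis, the proof of the H\"older estimate uses only
the Lax--Milgram lemma and Poincar\'e's inequality in $H^1_0$. It needs no
Morrey or Campanato spaces, no parabolic Poincar\'e inequality, no covering
argument, and no distinction between dimensions. It also shows that the
parabolic H\"older exponent can be taken equal to the elliptic one.

Let us say which ingredients are borrowed. Treating $u_t$ as an elliptic datum
is the idea of \cite{Auscher,Kim}. The estimate for $u_t$ in
Lemma~\ref{lem:energy}, and the use of the equation for $u_t$ to prove it, are
due to Kim; we only remove an iteration from his proof by the familiar device
of taking powers of a cut-off function. Lemma~\ref{lem:elliptic} is a standard
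telescoping of solutions on dyadic balls, as in X.-J.~Wang's proof of the
Schauder estimates \cite{Wang}. The step from local boundedness to the Gaussian
bound is Davies' method \cite{Davies}, used as in \cite{HK}, and we give it in
full. Our contribution is the argument leading to \eqref{eq:idea}
(Lemma~\ref{lem:key}). It is akin to absorption arguments in Schauder theory
(see e.g.\ \cite{Simon}), but we know of no earlier use of it in this problem.

Section~\ref{sec:N} fixes the notation and recalls two facts from the $L^2$
theory. The results are stated in Section~\ref{sec:M} and proved in
Section~\ref{sec:P}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and definitions}
\label{sec:N}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Geometric notation and norms}
\begin{enumerate}
\item
$B_r(x)\subset\Real^n$ is the open ball of radius $r$ about $x$, and
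$Q_r(x,t)=B_r(x)\times(t-r^2,t)$. Centers are omitted when they are clear.
\item
Solutions take values in $\Real^N$, and $Du$ is the $n\times N$ matrix of
spatial derivatives of $u$.
\item
For a ball or cylinder $S$, the $L^2$ average of $u$ over $S$ is
\[
\avg{u}_S=\Big(\frac1{\abs{S}}\int_S\abs{u}^2\Big)^{1/2}.
\]
\item
For $0<\mu\le1$, $[u]_{C^\mu(B)}$ is the usual H\"older seminorm, and
$[u]_{C^\mu_P(Q)}$ is the H\"older seminorm for the distance
$\max(\abs{x-y},\abs{t-s}^{1/2})$.
\end{enumerate}

\subsection{The systems and their adjoints}
Let $A(x)=(A^{\alpha\beta}_{ij}(x))$, $x\in\Real^n$, be measurable, and write
$\ip{A\xi,\eta}=\sum A^{\alpha\beta}_{ij}\xi^j_\beta\eta^i_\alpha$ for
$n\times N$ matrices $\xi,\eta$. We assume throughout that
\begin{equation}
\label{eq:ell}
\ip{A(x)\xi,\xi}\ge\nu_0\abs{\xi}^2,\qquad
\abs{\ip{A(x)\xi,\eta}}\le M_0\abs{\xi}\abs{\eta}
\end{equation}
with constants $\nu_0,M_0>0$. No symmetry is required. We set
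\[
(Lu)^i=\sum_{\alpha,\beta,j}D_\alpha\big(A^{\alpha\beta}_{ij}D_\beta u^j\big).
\]
The adjoint $L^*$ has the coefficients $A^{\beta\alpha}_{ji}$, which also
satisfy \eqref{eq:ell}.

\subsection{Weak and regular solutions}
\label{sec:weak}
For a ball $B$, the statement ``$Lv=f$ in $B$'' means that $v\in H^1(B)$,
$f\in L^2(B)$, and $\int_B\ip{ADv,D\phi}=-\int_Bf\cdot\phi$ for all
$\phi\in H^1_0(B)$. A \emph{weak solution} of
\begin{equation}
\label{eq:P}
u_t=Lu
\end{equation}
in $Q=B\times(a,b)$ is a function $u\in L^2(a,b;H^1(B))$ such that
$\int_Q\ip{ADu,D\phi}=\int_Qu\cdot\phi_t$ for all $\phi\in C_c^\infty(Q)$.

We call a weak solution \emph{regular} if $u\in C^\infty([a,b];H^1(B))$. In
that case $Lu(\cdot,t)=u_t(\cdot,t)$ in $B$ for every $t\in[a,b]$. Because $A$
does not depend on $t$, we have the following.
\begin{enumerate}
\item
If $u$ is a regular solution, then so is $u_t$.
\item
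If $u$ is a weak solution and $\eta\in C_c^\infty(0,1)$ has integral one, then
$u^\epsilon(x,t)=\int u(x,t-\epsilon s)\eta(s)\,ds$ is a regular solution in
$B\times(a+\epsilon,b)$. As $\epsilon\to0$, $u^\epsilon\to u$ in
$L^2(B\times(a',b))$ for each $a'>a$.
\end{enumerate}

\subsection{Two known facts}
\label{sec:facts}
\begin{enumerate}
\item
By the Lax--Milgram lemma and Poincar\'e's inequality, for $f\in L^2(B_r)$
there is a unique $w\in H^1_0(B_r)$ with $Lw=f$, and
\begin{equation}
\label{eq:LM}
\avg{w}_{B_r}\le C(n,\nu_0)\,r^2\avg{f}_{B_r}.
\end{equation}
\item
$L$ generates an analytic semigroup $P_t$ on $L^2(\Real^n)$, and $L^*$
generates the adjoint semigroup $P_t^*$; see \cite[Chapters VI and IX]{Kato}.
For $f\in L^2$, the function $u(\cdot,t)=P_tf$ belongs to
$C([0,\infty);L^2)\cap C^\infty((0,\infty);H^1)$ and solves \eqref{eq:P} with
$u(\cdot,0)=f$. This fact is not used for the H\"older estimate.
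\end{enumerate}

\subsection{Fundamental solution}
\label{sec:fund}
The fundamental solution of \eqref{eq:P} is the $N\times N$ matrix
$\Gamma(x,t;y)$, $t>0$, continuous in $(x,t)$ and in $y$ separately, whose
columns solve \eqref{eq:P} in $(x,t)$ and which satisfies, for every $x$,
\begin{align}
\label{eq:kernel}
\int\Gamma(x,t;y)f(y)\,dy&=P_tf(x)&&\text{for }f\in L^2(\Real^n),\\
\label{eq:initial}
\lim_{t\downarrow0}\int\Gamma(x,t;y)f(y)\,dy&=f(x)
&&\text{for bounded continuous }f.
\end{align}
It is unique by \eqref{eq:kernel}. Its existence will be proved along with the
bound.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}
\label{sec:M}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{definition}
The operator $L$ has \emph{H\"older estimates at every scale}, with constants
$\mu_0\in(0,1]$ and $H_0$, if
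\begin{equation}
\label{eq:H}
[h]_{C^{\mu_0}(B_r(x))}\le H_0\,r^{-(n/2+\mu_0)}\norm{h}_{L^2(B_{2r}(x))}
\end{equation}
whenever $x\in\Real^n$, $r>0$, and $Lh=0$ in $B_{2r}(x)$.
\end{definition}

The next two theorems are the main results of \cite{Kim}, where the first is
stated with an unspecified exponent $\mu_1>0$ in the conclusion.

\begin{theorem}
\label{thm:holder}
Let $L$ have H\"older estimates at every scale with constants $\mu_0,H_0$. Then
every weak solution $u$ of \eqref{eq:P} in $Q_{2r}=Q_{2r}(x_0,t_0)$ has a
representative satisfying
\begin{equation}
\label{eq:holder}
\sup_{Q_r}\abs{u}+r^{\mu_0}[u]_{C_P^{\mu_0}(Q_r)}
\le Cr^{-(n/2+1)}\norm{u}_{L^2(Q_{2r})},
\end{equation}
where $C=C(n,\nu_0,M_0,H_0)$.
\end{theorem}

\begin{theorem}
\label{thm:gauss}
Let both $L$ and $L^*$ have H\"older estimates at every scale with constants
$\mu_0,H_0$. Then the fundamental solution of \eqref{eq:P} exists, and for all
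$x,y\in\Real^n$ and $t>0$ its operator norm satisfies
\begin{equation}
\label{eq:gauss}
\abs{\Gamma(x,t;y)}_{op}\le C_0\,t^{-n/2}
\exp\Big(-\frac{k_0\abs{x-y}^2}{t}\Big),
\end{equation}
where $C_0=C_0(n,\nu_0,M_0,H_0)$ and $k_0=\nu_0/(8M_0^2)$.
\end{theorem}

\begin{remark}
Suppose that \eqref{eq:H} is known only for $r\le R_0$. The proof of
\eqref{eq:holder} applies \eqref{eq:H} only at scales below $r$, so
\eqref{eq:holder} holds for $r\le R_0$. Using cylinders of radius
$\frac12\min(\sqrt t,R_0)$ in Section~\ref{sec:gauss}, we get \eqref{eq:gauss}
with $\min(t,R_0^2)^{-n/2}$ in place of $t^{-n/2}$. This contains the local
version stated in \cite{Kim}.
\end{remark}

\begin{corollary}
If $n=2$, then \eqref{eq:gauss} holds for every system satisfying
\eqref{eq:ell}, with constants depending only on $\nu_0$ and $M_0$.
\end{corollary}

\begin{proof}
By Morrey's theorem \cite[pp.~143--148]{Morrey}, when $n=2$ the condition
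\eqref{eq:ell} implies \eqref{eq:H} with $\mu_0,H_0$ depending only on
$\nu_0,M_0$. As in \cite{Kim}, we apply this to $L$ and $L^*$ and use
Theorem~\ref{thm:gauss}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of main results}
\label{sec:P}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
From now on we assume \eqref{eq:H}, and $C$ denotes constants depending only on
$n,\nu_0,M_0,H_0$. The supremum of $\abs{h}$ on a ball is at most its $L^2$
average plus its oscillation. Therefore \eqref{eq:H} gives
\begin{equation}
\label{eq:E}
\sup_{B_{r/2}}\abs{h}+r^{\mu_0}[h]_{C^{\mu_0}(B_{r/2})}\le C\avg{h}_{B_r}
\qquad\text{if }Lh=0\text{ in }B_r.
\end{equation}

\subsection{Three lemmas and their proofs}
In this subsection we write $B^j=B_{2^{-j}r}(x)$.

\begin{lemma}
\label{lem:energy}
If $u$ is a regular solution in $Q_r=Q_r(x,t)$, then
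\[
\avg{u(\cdot,t)}_{B_{r/2}}+r^2\avg{u_t}_{Q_{r/2}}\le C\avg{u}_{Q_r}.
\]
\end{lemma}

\begin{proof}
Only \eqref{eq:ell} is used, so by scaling we may take $r=1$. Let
$\norm{\cdot}$ be the norm of $L^2(Q_1)$. Fix a smooth $\zeta$ with
$0\le\zeta\le1$ that equals $1$ on $Q_{1/2}$ and vanishes near the side and
the bottom of $Q_1$. Let $w$ be a regular solution and $m\in\{1,3\}$. Testing
the equation for $w$ with $\zeta^{2m}w$, we get
\begin{align*}
\frac12\norm{(\zeta^mw)(\cdot,t)}_{L^2(B_1)}^2+\nu_0\norm{\zeta^mDw}^2
&\le C\int_{Q_1}\zeta^{2m-1}\big(\abs{w}^2+\abs{w}\abs{Dw}\big)\\
&\le C\norm{\zeta^{m-1}w}^2+\frac{\nu_0}2\norm{\zeta^mDw}^2.
\end{align*}
The choice $(w,m)=(u,1)$ gives the bound for $u(\cdot,t)$, and also
$\norm{\zeta Du}\le C\norm{u}$. The choice $(w,m)=(u_t,3)$ gives
$\norm{\zeta^3Du_t}\le C\norm{\zeta^2u_t}$. Now we test the equation for $u$
with $\zeta^4u_t$:
\[
\norm{\zeta^2u_t}^2
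\le C\norm{\zeta Du}\big(\norm{\zeta^3Du_t}+\norm{\zeta^2u_t}\big)
\le C\norm{u}\,\norm{\zeta^2u_t}.
\]
Hence $\norm{\zeta^2u_t}\le C\norm{u}$.
\end{proof}

\begin{lemma}
\label{lem:elliptic}
Let $Lv=f$ in $B_r(x)$. Then, for every $k\ge1$,
\begin{equation}
\label{eq:size}
\avg{v}_{B^k}\le C\avg{v}_{B^0}+Cr^2\sum_{j=0}^{k-1}4^{-j}\avg{f}_{B^j}.
\end{equation}
If $\avg{v}_{B^0}+r^2\norm{f}_{L^\infty(B^0)}\le E<\infty$, then there is
$c\in\Real^N$ such that
\begin{equation}
\label{eq:osc}
\avg{v-c}_{B_\rho(x)}\le CE(\rho/r)^{\mu_0}\qquad\text{for }0<\rho\le r.
\end{equation}
\end{lemma}

\begin{proof}
Put $w_0=v$, and for $j\ge0$ let $w_{j+1}\in H^1_0(B^j)$ solve $Lw_{j+1}=f$.
Put $a_0=\avg{v}_{B^0}$ and $a_{j+1}=4^{-j}r^2\avg{f}_{B^j}$. By \eqref{eq:LM}
we have $\avg{w_{j+1}}_{B^j}\le Ca_{j+1}$, and hence also
$\avg{w_j}_{B^j}\le Ca_j$, for all $j\ge0$. The difference $h_j=w_j-w_{j+1}$
solves $Lh_j=0$ in $B^j$, so \eqref{eq:E} gives
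\[
\sup_{B^{j+1}}\abs{h_j}+(2^{-j}r)^{\mu_0}[h_j]_{C^{\mu_0}(B^{j+1})}
\le C(a_j+a_{j+1}).
\]
Since $v=w_k+\sum_{j<k}h_j$ in $B^k$, we obtain
$\avg{v}_{B^k}\le C\sum_{j\le k}a_j$, which is \eqref{eq:size}.

Under the additional hypothesis, $a_j\le4^{1-j}E$, so $c=\sum_{j\ge0}h_j(x)$
converges. For $k\ge0$ we have
\[
v-c=w_k-\sum_{j\ge k}h_j(x)+\sum_{j<k}\big(h_j-h_j(x)\big)
\qquad\text{in }B^k,
\]
and therefore, as $\mu_0\le1$,
\[
\avg{v-c}_{B^k}\le CE\Big(4^{-k}+\sum_{j<k}2^{(j-k)\mu_0}4^{-j}\Big)
\le CE\,2^{-k\mu_0}.
\]
To get \eqref{eq:osc}, choose $k$ with $2^{-k-1}r<\rho\le2^{-k}r$.
\end{proof}

The following lemma takes the place of the bootstrap.

\begin{lemma}
\label{lem:key}
If $u$ is a regular solution in $Q_r=Q_r(x,t)$, then
\[
\avg{u(\cdot,t)}_{B^k}\le C\avg{u}_{Q_r}\qquad\text{for all }k\ge1.
\]
\end{lemma}

\begin{proof}
For $k\ge1$, let $K_k$ be the least constant such that
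\[
\avg{u(\cdot,t)}_{B_{2^{-k}r}(x)}\le K_k\avg{u}_{Q_r(x,t)}
\]
for \emph{all} cylinders $Q_r(x,t)$ and \emph{all} regular solutions $u$ in
them. By Lemma~\ref{lem:energy}, $K_k\le C2^{kn/2}$. In particular each $K_k$
is finite, and $K_1,K_2\le C$.

Let $u$ be a regular solution in $Q_r$. Then $u_t$ is a regular solution in
$Q_{r/2}$. For $j\ge2$, the definition of $K_{j-1}$ and
Lemma~\ref{lem:energy} thus give
\[
r^2\avg{u_t(\cdot,t)}_{B^j}\le K_{j-1}\,r^2\avg{u_t}_{Q_{r/2}}
\le CK_{j-1}\avg{u}_{Q_r}.
\]
We apply \eqref{eq:size} to $Lu(\cdot,t)=u_t(\cdot,t)$, starting from the ball
$B^2$. For $k\ge3$ this yields
\begin{align*}
\avg{u(\cdot,t)}_{B^k}
&\le C\avg{u(\cdot,t)}_{B^2}
+Cr^2\sum_{j=2}^{k-1}4^{-j}\avg{u_t(\cdot,t)}_{B^j}\\
&\le C\Big(K_2+\sum_{j=2}^{k-1}4^{-j}K_{j-1}\Big)\avg{u}_{Q_r}.
\end{align*}
The cylinder and the solution were arbitrary. Hence there is
$C_1=C_1(n,\nu_0,M_0,H_0)$ such that, for all $k\ge1$,
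\[
K_k\le C_1S_k,\qquad\text{where }S_k=1+\sum_{j=1}^{k-1}4^{-j}K_j.
\]
Now $S_1=1$ and $S_{k+1}=S_k+4^{-k}K_k\le(1+C_14^{-k})S_k$. It follows that
$S_k\le e^{C_1/3}$, and so $K_k\le C_1e^{C_1/3}$ for every $k$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Proof of Theorem~\ref{thm:holder}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $Q'=B_{2r}(x_0)\times(t_0-2r^2,t_0)$. It suffices to bound the left side of
\eqref{eq:holder} by $CE$, where $E=\avg{u}_{Q'}$, when $u$ is a regular
solution in $Q'$. Indeed, for a weak solution in $Q_{2r}$ we can then apply
this bound to the functions $u^\epsilon$ of Section~\ref{sec:weak} and to their
differences, and let $\epsilon\to0$.

Let $t\in[t_0-r^2,t_0]$. For $x\in B_{3r/2}(x_0)$ we have
$Q_{r/2}(x,t)\subset Q'$, so Lemma~\ref{lem:energy} gives
$\avg{u}_{Q_{r/4}(x,t)}+r^2\avg{u_t}_{Q_{r/4}(x,t)}\le CE$. Apply
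Lemma~\ref{lem:key} to $u$ and to $u_t$ in $Q_{r/4}(x,t)$, and let
$k\to\infty$. By Lebesgue's differentiation theorem,
\begin{equation}
\label{eq:sup}
\norm{u(\cdot,t)}_{L^\infty(B_{3r/2}(x_0))}
+r^2\norm{u_t(\cdot,t)}_{L^\infty(B_{3r/2}(x_0))}\le CE.
\end{equation}

For $(x,t)\in Q_r$ we may therefore apply \eqref{eq:osc} to
$Lu(\cdot,t)=u_t(\cdot,t)$ in $B_{r/2}(x)$. We get a vector $c(x,t)$ with
\begin{equation}
\label{eq:point}
\avg{u(\cdot,t)-c(x,t)}_{B_\rho(x)}\le CE(\rho/r)^{\mu_0}
\qquad\text{for }0<\rho\le r/2.
\end{equation}
Thus $c(x,t)$ is the limit of the mean values of $u(\cdot,t)$ over $B_\rho(x)$
as $\rho\to0$, and $c$ is a representative of $u$. By \eqref{eq:sup}, these
mean values are bounded by $CE$ and their time derivatives by $CEr^{-2}$.
Hence, throughout $Q_r$,
\[
\abs{c}\le CE,\qquad
\abs{c(x,t)-c(x,s)}\le CE\,\frac{\abs{t-s}}{r^2}
\le CE\Big(\frac{\abs{t-s}^{1/2}}{r}\Big)^{\mu_0}.
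\]
Finally, let $x,y\in B_r(x_0)$ and $\rho=\abs{x-y}>0$. If $\rho\le r/4$, then
$B_\rho(x)\subset B_{2\rho}(y)$ and \eqref{eq:point} give
\begin{align*}
\abs{c(x,t)-c(y,t)}
&\le\avg{u(\cdot,t)-c(x,t)}_{B_\rho(x)}
+2^{n/2}\avg{u(\cdot,t)-c(y,t)}_{B_{2\rho}(y)}\\
&\le CE(\rho/r)^{\mu_0}.
\end{align*}
If $\rho>r/4$, the same bound follows from $\abs{c}\le CE$.
\qed

\begin{remark}
The proofs of \eqref{eq:size}, Lemma~\ref{lem:key} and \eqref{eq:sup} use only
the bound for $\sup\abs{h}$ in \eqref{eq:E}. Thus local boundedness at every
scale for the elliptic system already implies the same property for the
parabolic system, with no continuity assumption.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Proof of Theorem~\ref{thm:gauss}}
\label{sec:gauss}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Here $\norm{\cdot}$ is the norm of $L^2(\Real^n)$ and $\kappa=M_0^2/\nu_0$. Let
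$\psi$ be a bounded real Lipschitz function with $\abs{D\psi}\le\gamma$. For
$f\in L^2$ and $u(\cdot,t)=P_tf$, testing with $e^{2\psi}u$ gives
\begin{equation}
\label{eq:davies}
\frac12\frac{d}{dt}\norm{e^\psi u}^2
\le\int e^{2\psi}\big(-\nu_0\abs{Du}^2+2M_0\gamma\abs{Du}\abs{u}\big)
\le\kappa\gamma^2\norm{e^\psi u}^2.
\end{equation}
Hence $\norm{e^\psi P_sf}\le e^{\kappa\gamma^2s}\norm{e^\psi f}$ for $s\ge0$.
By Theorem~\ref{thm:holder}, $u$ is continuous for $t>0$ and
$\abs{u(x,t)}\le C\avg{u}_{Q_{\sqrt t/2}(x,t)}$. On this cylinder
$\psi(x)-\psi\le\gamma\sqrt t\le\kappa\gamma^2t+1/(4\kappa)$, so
\begin{equation}
\label{eq:2inf}
e^{\psi(x)}\abs{P_tf(x)}\le Ct^{-n/4}e^{2\kappa\gamma^2t}\norm{e^\psi f}.
\end{equation}
The same estimate holds for $P_t^*$. By the Riesz representation theorem, for
each $y$ and $t>0$ there is thus a matrix $\Gamma(\cdot,t;y)$ with entries in
$L^2$ such that
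\begin{equation}
\label{eq:def}
\int\Gamma(x,t;y)\xi\cdot g(x)\,dx=\xi\cdot P_t^*g(y)
\qquad(g\in L^2,\ \xi\in\Real^N).
\end{equation}
From \eqref{eq:2inf} for $P_t^*$ and $-\psi$, and from
$P^*_{t+s}=P^*_sP^*_t$, we obtain respectively
\begin{gather}
\label{eq:12}
\norm{e^\psi\Gamma(\cdot,t;y)\xi}
\le Ct^{-n/4}e^{\psi(y)+2\kappa\gamma^2t}\abs{\xi},\\
\label{eq:semi}
\Gamma(\cdot,t+s;y)\xi=P_t\big(\Gamma(\cdot,s;y)\xi\big).
\end{gather}
By \eqref{eq:semi}, the columns of $\Gamma$ are continuous solutions of
\eqref{eq:P} for $t>0$. Using \eqref{eq:2inf} and \eqref{eq:12} at time $t/2$,
with $f=\Gamma(\cdot,t/2;y)\xi$, we find
\[
\abs{\Gamma(x,t;y)\xi}
\le Ct^{-n/2}e^{\psi(y)-\psi(x)+2\kappa\gamma^2t}\abs{\xi}.
\]
Choose $\psi(z)=\gamma\min(\abs{z-y},\abs{x-y})$ and
$\gamma=\abs{x-y}/(4\kappa t)$. The exponent becomes
$-\abs{x-y}^2/(8\kappa t)$, and \eqref{eq:gauss} follows.

It remains to check that $\Gamma$ has the other properties listed in
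Section~\ref{sec:fund}. By \eqref{eq:def}, the map
$y\mapsto\Gamma(\cdot,t/2;y)\xi$ is weakly continuous in $L^2$. So
$\Gamma(x,t;y)$ is continuous in $y$ by \eqref{eq:semi} and \eqref{eq:2inf},
and it is therefore jointly measurable. Put $\xi=f(y)$ in \eqref{eq:def} and
integrate in $y$. Fubini's theorem, which applies by \eqref{eq:gauss}, gives
\eqref{eq:kernel} for almost every $x$. Both sides are continuous, so it holds
for every $x$.

To prove \eqref{eq:initial}, fix $x$ and let $f_0=f(x)\mathbf 1_{B_1(x)}$. The
function $f-f_0$ is bounded and tends to zero at $x$, so by \eqref{eq:gauss} it
contributes nothing to the limit. Extend $P_tf_0$ to $t\le0$ by the constant
$f(x)$. The extension is continuous in $t$ with values in $L^2(B_1(x))$, and
its spatial gradient is square integrable by the first inequality in
\eqref{eq:davies} with $\psi=0$, $\gamma=0$. It is thus a weak solution in
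$B_1(x)\times(-1,1)$. By Theorem~\ref{thm:holder} it is continuous at $(x,0)$,
so $P_tf_0(x)\to f(x)$ as $t\downarrow0$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{Aronson}
D.~G. Aronson, \emph{Bounds for the fundamental solution of a parabolic
equation}, Bull. Amer. Math. Soc. \textbf{73} (1967), 890--896.

\bibitem{Auscher}
P.~Auscher, \emph{Regularity theorems and heat kernel for elliptic operators},
J. London Math. Soc. (2) \textbf{54} (1996), 284--296.

\bibitem{AMT}
P.~Auscher, A.~McIntosh, and Ph.~Tchamitchian, \emph{Heat kernels of second
order complex elliptic operators and applications}, J. Funct. Anal.
\textbf{152} (1998), 22--73.

\bibitem{AT}
P.~Auscher and Ph.~Tchamitchian, \emph{Square root problem for divergence
operators and related topics}, Ast\'erisque \textbf{249} (1998).

\bibitem{BCF}
F.~Bernicot, T.~Coulhon, and D.~Frey, \emph{Gaussian heat kernel bounds through
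elliptic Moser iteration}, arXiv:1407.3906.

\bibitem{BCE}
T.~B\"ohnlein, S.~Ciani, and M.~Egert, \emph{Gaussian estimates vs.\ elliptic
regularity on open sets}, arXiv:2307.03648.

\bibitem{Davies}
E.~B. Davies, \emph{Explicit constants for Gaussian upper bounds on heat
kernels}, Amer. J. Math. \textbf{109} (1987), 319--333.

\bibitem{DG68}
E.~De Giorgi, \emph{Un esempio di estremali discontinue per un problema
variazionale di tipo ellittico}, Boll. Un. Mat. Ital. (4) \textbf{1} (1968),
135--137.

\bibitem{HK}
S.~Hofmann and S.~Kim, \emph{Gaussian estimates for fundamental solutions to
certain parabolic systems}, Publ. Mat. \textbf{48} (2004), 481--496.

\bibitem{Kato}
T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed.,
Springer-Verlag, Berlin, 1976.

\bibitem{Kim}
S.~Kim, \emph{Gaussian estimates for fundamental solutions of second order
parabolic systems with time-independent coefficients}, Trans. Amer. Math. Soc.
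\textbf{360} (2008), 6031--6043; arXiv:0704.1372.

\bibitem{Morrey}
C.~B. Morrey, Jr., \emph{Multiple integrals in the calculus of variations},
Springer-Verlag, New York, 1966.

\bibitem{Simon}
L.~Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential
Equations \textbf{5} (1997), 391--403.

\bibitem{Wang}
X.-J. Wang, \emph{Schauder estimates for elliptic and parabolic equations},
Chinese Ann. Math. Ser. B \textbf{27} (2006), 637--642.

\end{thebibliography}

\end{document}
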